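\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\MC}{\mathrm{MC}}
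\newcommand{\tr}{\operatorname{tr}}
\newcommand{\disc}{\operatorname{disc}}

\title[Motivic five-punctured spheres]{Characterization of motivic five-punctured spheres via Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Sheng characterized by Hodge theory the four-point subsets of $\P^1$ that occur in Beauville's list. We extend their theorem to five points: the uniformizing local system of $\P^1-D$ is a factor of an integral variation of Hodge structure if and only if $D$ is the set of elliptic points of a Shimura curve of signature $(0;2,2,2,2,2)$. We also give a criterion in terms of Salem numbers. It is sufficient for any number of points, and five is the largest number for which it is necessary.
\end{abstract}

\maketitle

\section{Introduction}

Beauville \cite{Be} found all semistable elliptic fibrations over $\P^1$ with exactly four singular fibers. Up to a M\"obius transformation, their singular loci are the sets $\{0,1,\lambda,\infty\}$ with
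\begin{equation}\label{list}
\lambda=-1,\qquad 9,\qquad (1+\sqrt{-3})/2,\qquad (125+55\sqrt5)/2.
\end{equation}
Li and Sheng \cite[Theorem 1.1]{LS} recognized these sets from the uniformizing representation of the complement. They are the four-point sets for which this representation is defined over the integers $\sO_F$ of a totally real field, its restriction of scalars is a variation of Hodge structure, and $\sO_F$ acts by Hodge endomorphisms at one point. Lam \cite{La} then proved a finiteness theorem for rank two local systems of geometric origin with four unipotent punctures. Recently Baldi and Lam \cite[Theorem 4.5]{BL} showed by Diophantine methods that only four four-punctured spheres have a uniformizing local system of geometric origin.

With four punctures the trace field is forced to be $\Q$, so that one is dealing with elliptic curves. With five punctures this fails and non-arithmetic Fuchsian groups appear. As far as we know, no classification was available in this case. The purpose of this paper is to give one.

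Let $D=\{x_1,\dots,x_n\}\subset\P^1(\C)$ with $n\geq4$ and $x_n=\infty$, and put $U=\P^1-D$. Fix standard simple loops $\gamma_i$ around the $x_i$ with $\gamma_1\cdots\gamma_n=1$. Let
$$
\rho_D:\pi_1(U)\to\SL_2(\R)
$$
be the lift of the uniformizing representation for which $\rho_D(\gamma_i)$ is unipotent for $i<n$, and let $F$ be its trace field. We call an irreducible complex local system on $U$ \emph{motivic} if, on some nonempty Zariski open subset, it is a direct factor of the complexification of a polarizable $\Z$-variation of Hodge structure, of any weight. This property of $\rho_D$ does not depend on the lift, and it follows from the conditions of Li and Sheng.

For $n=4$ or $5$, let $Y_D$ be the orbifold $\P^1$ with the following signature at the points of $D$:
$$
(0;2,2,2,\infty)\quad\text{if } n=4,\qquad\qquad (0;2,2,2,2,2)\quad\text{if } n=5.
$$
By a \emph{Shimura curve} we mean a hyperbolic orbifold whose Fuchsian group is arithmetic; no congruence condition is imposed. We call $\alpha>1$ a \emph{Salem number} if $\alpha+\alpha^{-1}$ is an algebraic integer whose other conjugates all lie in $(-2,2)$. Thus the quadratic case is allowed.

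\begin{theorem}\label{main}
Let $D$ consist of four or five points. The following are equivalent:
\begin{itemize}
\item[(i)] $\rho_D$ is motivic;
\item[(ii)] $F$ is a totally real number field, and $\rho_D$ is an eigenspace of $\sO_F$ in the first cohomology of an abelian scheme over $U$ of relative dimension $[F:\Q]$ with multiplication by $\sO_F$;
\item[(iii)] $Y_D$ is a Shimura curve;
\item[(iv)] $\exp(\ell/2)$ is a Salem number for the length $\ell$ of every simple closed geodesic of $U$.
\end{itemize}
When they hold, $F$ is the center of the quaternion algebra of $Y_D$. For four points they hold exactly when $D$ comes from the list \eqref{list}, and then $F=\Q$.
\end{theorem}

The four-point case contains the theorem of Li and Sheng and the count of Baldi and Lam. The five-point case is the new one. There $U$ itself is not arithmetic unless $F=\Q$, and the arithmetic object is the compact orbifold supported on the same five points. For instance, the complement of the roots of $(3y^2+4)(3y^3+3y-2)$ is motivic with $F=\Q(\cos(2\pi/9))$; see Example \ref{cubic}.

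\begin{corollary}\label{finite}
Up to M\"obius transformations, only finitely many five-point sets $D$ have $\rho_D$ motivic. For each of them $d=[F:\Q]$ is at most $8$, and $\disc(F)^{3/2}<2(4\pi^2)^d$.
\end{corollary}

Our method is not limited to the uniformizing representation, and on four points it allows one local monodromy to be elliptic. Let
$$
N\in\{2,3,4,6,\infty\},\qquad n=5\ \text{ if } N=2,\qquad n=4\ \text{ otherwise}.
$$
An irreducible representation $\rho:\pi_1(U)\to\SL_2(\C)$ is \emph{of type $N$} if $\rho(\gamma_i)$ is unipotent and nontrivial for $i<n$, and $\rho(\gamma_n)$ is non-scalar of trace $2\cos(2\pi/N)$. Let $Y_{D,N}$ be the orbifold with points of order $2$ at $x_1,\dots,x_{n-1}$ and of order $N$ at $x_n$. To each $\rho$ of type $N$ we shall attach a representation $\rho^\flat$ of the orbifold group of $Y_{D,N}$ in $\SO_3(\C)=\PSL_2(\C)$. It has the same trace field as $\rho$, and it determines $\rho$.

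\begin{theorem}\label{types}
A representation $\rho$ of type $N$ is motivic if and only if one of the following holds:
\begin{itemize}
\item[(a)] the image of $\rho^\flat$ is the octahedral or the icosahedral group;
\item[(b)] $Y_{D,N}$ is a Shimura curve, and $\rho^\flat$ is a Galois conjugate of its uniformizing representation.
\end{itemize}
Every representation of $\pi_1(U)$ as in {\rm(a)} or {\rm(b)}, with the local monodromies of $Y_{D,N}$, is of the form $\rho^\flat$.
\end{theorem}

For all other values of $N$ the four-point statement is false (Remark \ref{otherN}).

It is natural to ask what survives for more points. Suppose that $\rho_D$ is motivic. For each embedding $\sigma:F\to\R$ the conjugate $\rho_D^\sigma$ has a period map to the upper half-plane. Let $2\pi e_\sigma$ be the area of $U$ for the pulled back hyperbolic metric. The identity embedding has $e_\sigma=n-2$.

\begin{theorem}\label{salem}
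Let $n\geq4$ be arbitrary.
\begin{itemize}
\item[(1)] If $\rho_D$ is motivic and $\sigma\neq\mathrm{id}$, then $e_\sigma$ is an integer with $e_\sigma\equiv n\pmod 2$ and $1\leq e_\sigma\leq n-4$.
\item[(2)] Condition {\rm(iv)} of Theorem \ref{main} holds if and only if $\rho_D$ is motivic and $e_\sigma=1$ for all $\sigma\neq\mathrm{id}$.
\item[(3)] For every $n\geq6$ there is a set $D$ for which $\rho_D$ is motivic and {\rm(iv)} fails.
\end{itemize}
\end{theorem}

The main tool is Katz's middle convolution \cite{Ka}, which exchanges transvections and reflections. Several ingredients come from earlier work.
\begin{itemize}
\item On four points the passage from $\rho^\flat$ to $\rho$ is a form of the Halphen transform of a Lam\'e equation. It was used by the Chudnovskys \cite{CC} and interpreted as a middle convolution by Reiter \cite{Re}, who applied it to monodromy groups in $\SL_2(\Z)$ and to Lam\'e equations with arithmetic monodromy.
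\item The representations in case (a) have finite braid orbits. They belong to the classifications of Dubrovin and Mazzocco \cite{DM} and of Lam, Landesman and Litt \cite{LLL}. The four-point case with trace $-2$, which we omit, was settled by Lam and Litt \cite{LL}.
\item The area count is the Arakelov inequality, used in a similar way in \cite{VZ,La}.
\item The conjugates with $e_\sigma=1$ are parabolic analogues of the representations of Deroin and Tholozan \cite{DT}. That such representations are elliptic on simple curves, and admit period maps for every complex structure, is their discovery.
\end{itemize}
What we add is that on five points the convolution again lands in $\PSL_2$, on an orbifold so small that the Hodge condition becomes Takeuchi's criterion for arithmeticity.

We do not prove the conjecture of Li and Sheng on the periodicity of the uniformizing Higgs bundle. Nor do we tabulate the five-point sets, or classify all motivic spheres with six or more punctures.

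The paper is organized as follows. Section 2 studies period maps in rank two, and Section 3 computes the middle convolution. Theorem \ref{types} is proved in Section 4 and Theorem \ref{salem} in Section 5. Section 6 contains the proofs of Theorem \ref{main} and Corollary \ref{finite}, followed by examples.

\section{Period maps in rank two}

We pass freely between local systems on $U$ and representations of $\pi_1(U)$. We say that a local system \emph{is a CVHS} if it underlies a polarizable complex variation of Hodge structure. A unitary local system is a CVHS with a single Hodge type. By \cite[Proposition 1.13]{De87}, a direct factor of a CVHS is a CVHS, and the Hodge decomposition of an irreducible CVHS is unique up to a shift of indices.

Let $\rho$ take values in $\SL_2(\C)$ or in $\SO_3(\C)=\PSL_2(\C)$. A \emph{period map} of $\rho$ is a nonconstant holomorphic map $f:\tilde U\to\HH$, from the universal cover to the upper half-plane, which is equivariant for a conjugate $\bar\rho:\pi_1(U)\to\PSL_2(\R)$ of the induced representation in $\PSL_2(\C)$.

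\begin{lemma}\label{period}
An irreducible non-unitary representation in $\SL_2(\C)$ or $\SO_3(\C)$ is a CVHS if and only if it has a period map.
\end{lemma}

\begin{proof}
Given a period map, pull back the tautological weight one variation on $\HH$, or its symmetric square.

Conversely, let $W=\bigoplus W^p$ be the Hodge decomposition and $h$ the flat Hermitian form. By irreducibility and Griffiths transversality, the indices with $W^p\neq0$ form an interval. There are at least two of them, since $W$ is not unitary. In rank two, $h$ has signature $(1,1)$. The top Hodge line then gives an equivariant holomorphic map to a disc, which is nonconstant by irreducibility.

In rank three, the flat quadratic form $q$ identifies $W$ with its dual. By the uniqueness of the Hodge decomposition, there is a $w$ such that $q$ pairs $W^p$ only with $W^{w-p}$. Hence the Hodge numbers are $(1,1,1)$, and the top Hodge line is $q$-isotropic. As $\overline W\cong W^\vee\cong W$ and the rank is odd, $W$ has a flat real structure. By Schur's lemma we may rescale $q$ so that it is real and $h(v,v')=q(v,\bar v')$. The top Hodge line is not $h$-isotropic, so it is a non-real point of the conic $q=0$. The non-real points of this conic form two half-planes. The top line defines a nonconstant holomorphic map to one of them, and by equivariance the monodromy preserves that half-plane.
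\end{proof}

\begin{lemma}\label{area}
Let $f$ be a period map, and suppose that each $\bar\rho(\gamma_i)$ is parabolic or elliptic.
\begin{itemize}
\item[(1)] There is a local coordinate $t$ at $x_i$ in which, up to an isometry, $f=\frac1{2\pi\sqrt{-1}}\log t$ in the parabolic case, and $f=t^{\theta_i}$ in the disc model in the elliptic case. Here $\theta_i>0$, and $\bar\rho(\gamma_i)$ is a rotation by $2\pi\theta_i$. We put $\theta_i=0$ in the parabolic case.
\item[(2)] Let $z$ be the number of critical points of $f$ on $U$, counted with multiplicity. The area of $U$ for the pulled back metric is $2\pi e$, where
$$
e=n-2-\sum_i\theta_i-z>0 .
$$
\item[(3)] If $z=0$ and $\theta_i=1/m_i$ with $m_i\in\{2,3,\dots,\infty\}$, then $\bar\rho$ is the uniformizing representation of the orbifold with order $m_i$ at $x_i$.
\end{itemize}
\end{lemma}

\begin{proof}
In the parabolic case we may assume that $\gamma_i$ acts by $f\mapsto f\pm1$. Then $\exp(2\pi\sqrt{-1}f)$ is single-valued, bounded and nowhere zero on a punctured disc, with winding number $\pm1$. So the sign is $+$, and this function is a local coordinate.

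In the elliptic case, $\gamma_i$ multiplies $f$ by $\exp(2\pi\sqrt{-1}\alpha)$ in the disc model, with $0<\alpha<1$. The function $t^{-\alpha}f$ is single-valued and $O(|t|^{-\alpha})$, hence holomorphic. After a change of coordinate, $f=t^{\theta_i}$ with $\theta_i\in\alpha+\Z_{\geq0}$. This proves (1), and shows that $z$ is finite.

Part (2) is the Gauss--Bonnet formula. In (3) the pulled back metric is a complete conformal metric of curvature $-1$ on the orbifold. It is therefore the uniformizing metric, and $\bar\rho$ is its holonomy.
\end{proof}

The universal cover $\widetilde{\PSL}_2(\R)$ acts on the universal cover $\R$ of the circle $\partial\HH$. Let $\zeta$ be the central element given by a full counterclockwise rotation, and normalize the action so that $\zeta(s)=s+1$. In the local models above, rotating $t$ induces a one-parameter subgroup of $\PSL_2(\R)$ which reaches $\bar\rho(\gamma_i)$ after one turn. Lifting this subgroup gives a lift $\tilde T_i$ of $\bar\rho(\gamma_i)$. Its image in $\SL_2(\R)$ has trace $2\cos\pi\theta_i$. If $\theta_i=0$, then
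\begin{equation}\label{displacement}
s\leq\tilde T_i(s)<s+1\qquad(s\in\R),
\end{equation}
with equality exactly over the fixed point of $\bar\rho(\gamma_i)$.

\begin{lemma}\label{euler}
We have $\tilde T_1\cdots\tilde T_n=\zeta^{\,n-2-z}$. In particular, if $\rho$ takes values in $\SL_2(\C)$ and $\rho(\gamma_i)$ is unipotent for $i<n$, then
$$
\tr\rho(\gamma_n)=(-1)^{n-z}\,2\cos\pi\theta_n .
$$
\end{lemma}

\begin{proof}
Identify $\PSL_2(\R)$ with the unit tangent bundle of $\HH$, and let $U'$ be $U$ minus the critical points. Let $x$ be the coordinate on $\C$. The direction of $df(\partial_x)$ is an equivariant map from the universal cover of $U'$ to $\PSL_2(\R)$. Lifting this map gives a homomorphism $\pi_1(U')\to\widetilde{\PSL}_2(\R)$.

If we used the local vector field $t\partial_t$ in place of $\partial_x$, the holonomy would be $\tilde T_i$ around $x_i$, and $\zeta^{k+1}$ around a critical point of multiplicity $k$. Relative to $t\partial_t$, the field $\partial_x$ has winding number $-1$ at a finite point and $+1$ at $\infty$. So the actual holonomies are $\tilde T_i\zeta^{-1}$ for $i<n$, $\tilde T_n\zeta$ at $\infty$, and $\zeta^k$ at the critical points. Their product is $1$, which is the first assertion. The second follows because $\zeta$ maps to $-1\in\SL_2(\R)$.
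\end{proof}

The next lemma is standard; compare \cite[Section 4]{LS}.

\begin{lemma}\label{motivic}
Let $\rho:\pi_1(U)\to\SL_2(\C)$ be irreducible, with a nontrivial unipotent element in its image, and let $F$ be its trace field. The following are equivalent:
\begin{itemize}
\item[(a)] $\rho$ is motivic;
\item[(b)] the traces of $\rho$ are algebraic integers, and $\rho^\sigma$ is a CVHS for every $\sigma\in\Aut(\C)$;
\item[(c)] $\rho$ and $F$ satisfy condition {\rm(ii)} of Theorem \ref{main}.
\end{itemize}
\end{lemma}

\begin{proof}
No conjugate $\rho^\sigma$ is unitary, because of the unipotent element. Clearly (c) implies (a).

Assume (a). The eigenvalues of $\rho$ are eigenvalues of integral matrices, so the traces are algebraic integers. Each $\rho^\sigma$ is a direct factor of the same variation, so it has a period map over a Zariski open subset of $U$. Near a missing point this map is single-valued, and bounded in the disc model. It therefore extends, and (b) follows from Lemma \ref{period}.

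Assume (b). As $\pi_1(U)$ is finitely generated, $F$ is a number field. It is totally real by Lemma \ref{period}. By irreducibility the image contains two unipotent elements with different fixed lines. After conjugation these are
$$
T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad T'=\begin{pmatrix}1&0\\a&1\end{pmatrix},\qquad a=\tr(TT')-2\in F^\times .
$$
The matrices $1,T,T',TT'$ form a basis of $M_2(F)$. The image of $\rho$ lies in the $\sO_F$-lattice dual to this basis under the trace pairing. Hence $\rho$ preserves an $\sO_F$-lattice $\Lambda\subset F^2$.

Now $\Lambda\otimes_\Z\R=\bigoplus_{\sigma:F\to\R}\rho^\sigma$. By Lemma \ref{period} each summand carries a real variation of weight one, polarized by $\pm\det$. Choose $\delta\in F^\times$ having these signs at the real places. Then $\Lambda$ is a $\Z$-variation of weight one, polarized by an integer multiple of $\mathrm{Tr}_{F/\Q}(\delta\det)$, and $\sO_F$ acts by Hodge endomorphisms. By \cite[4.4.3]{De71} it is the first cohomology of an abelian scheme. This is (c).
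\end{proof}

\section{Transvections, reflections and the middle convolution}

Put $m=n-1$, so that $\pi_1(U)$ is free on $\gamma_1,\dots,\gamma_m$. Let $S$ be an upper unitriangular complex $m\times m$ matrix, with entries $a_{ij}$ for $i<j$. We assume that its \emph{graph}, which has an edge $ij$ whenever $a_{ij}\neq0$, is connected. Set
$$
A=S-S^t,\qquad G=S+S^t,\qquad c=S^{-1}S^t .
$$
Then
\begin{equation}\label{kernels}
\ker A=\ker(c-1),\qquad \ker G=\ker(c+1).
\end{equation}
Let $b_1,\dots,b_m$ be the standard basis of $\C^m$. For $B=A$ or $B=G$ define
$$
s_i(v)=v-(Bv)_i\,b_i .
$$
For $B=A$ these maps are transvections, denoted $t_i$. For $B=G$ they are reflections, denoted $r_i$. They preserve the form $B$ and fix $\ker B$ pointwise. Let $R(B)$ be the representation $\gamma_i\mapsto s_i$ on $\C^m/\ker B$, and let $\bar b_i$ be the image of $b_i$. It is nonzero, since the graph is connected.

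\begin{lemma}\label{linear}
\begin{itemize}
\item[(1)] $R(A)$ and $R(G)$ are irreducible, and their traces generate the same ring. This ring is generated by the cyclic products $A_{i_1i_2}A_{i_2i_3}\cdots A_{i_ki_1}$.
\item[(2)] On $\C^m$ we have $t_1\cdots t_m=c$ and $r_1\cdots r_m=-c$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) No nonzero vector of $R(B)$ is fixed by all the $s_i$, so a nonzero invariant subspace contains some $\bar b_i$. Since $(s_j-1)\bar b_i=-B_{ji}\bar b_j$, it contains all of them. Next,
$$
\tr\big((1-s_{i_1})\cdots(1-s_{i_k})\big)=B_{i_1i_2}B_{i_2i_3}\cdots B_{i_ki_1},
$$
and $s_i^{-1}$ is $s_i$ or $2-s_i$. So the trace ring is generated by the cyclic products of $B$. Those of $A$ and $G$ generate the same ring, since the diagonal entries are integers and the other entries agree up to sign.

(2) Write $B=S+\epsilon S^t$ and $v'=s_1\cdots s_mv$. As $s_i$ changes only the $i$-th coordinate,
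$$
v'_i=v_i-\sum_{j\leq i}B_{ij}v_j-\sum_{j>i}B_{ij}v'_j .
$$
This says that $Sv'=-\epsilon S^tv$.
\end{proof}

We recall the middle convolution with parameter $-1$ in the form given by Dettweiler and Reiter \cite[Section 2.1]{DR}. Let $\gamma_i$ act on $V$ by $g_i$. Define $\hat g_k$ on $V^m$ by leaving $v_j$ unchanged for $j\neq k$ and replacing $v_k$ by
$$
-\sum_{j<k}(g_j-1)v_j-g_kv_k+\sum_{j>k}(g_j-1)v_j .
$$
Put $\sK=\bigoplus_k\ker(g_k-1)$, and let $\sL$ be the space of vectors fixed by all the $\hat g_k$. Then $\MC(V)=V^m/(\sK+\sL)$. We use two facts.
\begin{itemize}
\item $\MC(V)$ is the local system on $U$ whose fiber at $y$ is $H^1(\P^1,j_*(V\otimes L_y))$. Here $L_y$ is the local system of $\sqrt{y-x}$, and $j$ is the inclusion of $U-\{y\}$ \cite[Theorem 1.1]{DR}. Thus $\MC$ is Katz's functor. This description also shows that the choice of standard loops, and of their orientation, is immaterial.
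\item If $V$ is an irreducible CVHS of rank at least two, then $\MC(V)$ is a CVHS \cite[Section 3.1]{DS}. This rests on the Hodge theory of Zucker and Saito.
\end{itemize}

\begin{prop}\label{convolution}
We have $\MC(R(A))\cong R(G)$ and $\MC(R(G))\cong R(A)$. Hence, if $G$ has rank at least two, $R(A)$ is a CVHS if and only if $R(G)$ is.
\end{prop}

\begin{proof}
Let $V=R(B)$ with $B=S+\epsilon S^t$, and put $B'=S-\epsilon S^t$. Define $u_j\in\C$ by $(s_j-1)v_j=u_j\bar b_j$. The map $(v_j)\mapsto(u_j)$ identifies $V^m/\sK$ with $\C^m$. The operator $\hat g_k$ replaces $v_k$ by
$$
-v_k-\sum_{j\leq k}u_j\bar b_j+\sum_{j>k}u_j\bar b_j .
$$
Applying $s_k-1$, we see that it replaces $u_k$ by
$$
-u_k+\sum_{j\leq k}B_{kj}u_j-\sum_{j>k}B_{kj}u_j=u_k-(B'u)_k .
$$

It remains to check that $\sL$ maps onto $\ker B'$, which is the space of invariants of $V^m/\sK$. Let the class of $v$ be invariant. Then $(\hat g_k-1)v$ lies in the $k$-th summand of $\sK$. On that summand $\hat g_k$ acts by $-1$, and the other $\hat g_j$ act trivially. So $v+\frac12\sum_k(\hat g_k-1)v$ lies in $\sL$, and it has the same class as $v$.
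\end{proof}

Now let $\rho:\pi_1(U)\to\SL_2(\C)$ be irreducible, with $T_i=\rho(\gamma_i)$ unipotent and nontrivial for $i\leq m$. Let $\omega$ be the determinant form on $\C^2$. Then
$$
T_i(w)=w-\omega(w_i,w)w_i
$$
for a nonzero vector $w_i$, unique up to sign. Let $S$ have the entries $a_{ij}=\omega(w_i,w_j)$. By irreducibility the $w_i$ are not all proportional, so the graph of $S$ is connected. The map $b_i\mapsto w_i$ gives an isomorphism $R(A)\cong\rho$.

\begin{definition}
We put $\rho^\sharp=R(G)=\MC(\rho)$.
\end{definition}

This construction commutes with $\Aut(\C)$. For $i<j<k$ we have
\begin{equation}\label{traces}
\tr(T_iT_j)=2-a_{ij}^2,\qquad
\tr(T_iT_jT_k)=2-a_{ij}^2-a_{jk}^2-a_{ik}^2+a_{ij}a_{jk}a_{ik}.
\end{equation}

\begin{lemma}\label{minors}
For $2\leq k\leq m$, the $k$-th leading principal minor of $G$ is
$$
\det G_k=2^{k-2}\big(2+\tr(T_1\cdots T_k)\big).
$$
\end{lemma}

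\begin{proof}
Let $S_k$ and $A_k$ be the leading blocks. If $w_1,\dots,w_k$ are proportional, both sides equal $2^k$. Otherwise $A_k$ has rank two. By the computation in Lemma \ref{linear}(2), the matrix $S_k^{-1}S_k^t$ is the identity on $\ker A_k$ and induces $T_1\cdots T_k$ on the quotient. Therefore
$$
\det G_k=\det(1+S_k^{-1}S_k^t)=2^{k-2}\det(1+T_1\cdots T_k).\qedhere
$$
\end{proof}

\section{Local systems on orbifolds of small area}

In this section $N\in\{2,3,4,6,\infty\}$, and $n$ is as in Theorem \ref{types}. Let $\mathcal R_N$ be the set of isomorphism classes of irreducible representations $\eta:\pi_1(U)\to\SO_3(\C)$ such that $\eta(\gamma_i)$ has order $2$ for $i<n$ and $\eta(\gamma_n)$ has order $N$. For $N=\infty$ the last condition means that $\eta(\gamma_n)$ is unipotent and nontrivial. The uniformizing representation $\eta_Y$ of $Y=Y_{D,N}$ belongs to $\mathcal R_N$.

For $\rho$ of type $N$ we define $\rho^\flat$ on the space of $\rho^\sharp$ by
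$$
\rho^\flat(\gamma_i)=-r_i\qquad(i<n).
$$
It is the twist of $\rho^\sharp$ by a character of order two.

\begin{prop}\label{bijection}
The map $\rho\mapsto\rho^\flat$ is a bijection from the isomorphism classes of representations of type $N$ onto $\mathcal R_N$. It commutes with $\Aut(\C)$ and preserves the trace ring. Moreover, $\rho$ is a CVHS if and only if $\rho^\flat$ is.
\end{prop}

\begin{proof}
Let $\rho$ be of type $N$. The matrix $c$ is the identity on $\ker A$ and induces $T_1\cdots T_m$ on the quotient.

If $n=4$, then $c$ has eigenvalues $1$ and $\exp(\pm2\pi\sqrt{-1}/N)$, so $G$ is nondegenerate by \eqref{kernels}. The $-r_i$ are involutions in $\SO_3(\C)$ whose product is $c$. This element has order $N$ if $N$ is finite, and it is a nontrivial unipotent if $N=\infty$.

If $n=5$, then $\C^4=\ker A\oplus E$, where $c$ acts on the plane $E$ by a Jordan block with eigenvalue $-1$. By \eqref{kernels}, $\ker G$ is a line in $E$. So $\rho^\flat$ has rank three, and the product $-c$ of the four involutions $-r_i$ acts on $\ker A\oplus E/\ker G$ as $\mathrm{diag}(-1,-1,1)$. In both cases $\rho^\flat\in\mathcal R_N$.

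Conversely, let $\eta\in\mathcal R_N$ preserve the quadratic form $q$. For $i\leq m$, the map $-\eta(\gamma_i)$ is the reflection in a vector $v_i$ with $q(v_i,v_i)=2$, unique up to sign. Write the Gram matrix of the $v_i$ as $G=S+S^t$. By irreducibility, the $v_i$ span $\C^3$ and the graph of $S$ is connected. Hence $\gamma_i\mapsto-\eta(\gamma_i)$ is $R(G)$. We check that $R(A)$ is of type $N$.

If $n=4$, then $c=\eta(\gamma_4)^{-1}$ has a one-dimensional fixed space, so $A$ has rank two. On $\C^3/\ker A$ the eigenvalues of $c$ are $\exp(\pm2\pi\sqrt{-1}/N)$. When $N=\infty$, the matrix $c$ is a single Jordan block of size three, so the induced map is not scalar.

If $n=5$, then $c$ is $-1$ on the line $\ker G$ and induces $\mathrm{diag}(1,1,-1)$ on the quotient. So $\ker A$ has dimension two. The generalized eigenspace of $c$ for $-1$ is a plane with only one eigenline, namely $\ker G$. Thus $c$ induces a non-scalar map of trace $-2$ on $\C^4/\ker A$.

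In both cases $R(A)$ is irreducible of rank two, preserves the symplectic form $A$, and sends $\gamma_1,\dots,\gamma_m$ to nontrivial transvections. So it is of type $N$. The two constructions are inverse to each other, as they use the same matrix $S$. The other assertions follow from Lemma \ref{linear} and Proposition \ref{convolution}.
\end{proof}

\begin{prop}\label{dichotomy}
A representation $\eta\in\mathcal R_N$ is a CVHS if and only if it is unitary or isomorphic to $\eta_Y$.
\end{prop}

\begin{proof}
Unitary representations and $\eta_Y$ are CVHS. Let $\eta$ be a non-unitary CVHS, and apply Lemma \ref{area} to its period map. We have $\theta_i\in\frac12+\Z_{\geq0}$ for $i<n$. If $N=\infty$, then $\theta_n=0$. Otherwise $\theta_n\equiv\pm1/N\pmod\Z$, because these give the only rotations of order $N$.

For $n=5$ the inequality $e>0$ reads
$$
\sum_{i\leq5}\big(\theta_i-\tfrac12\big)+z<\tfrac12 ,
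$$
and for $n=4$ it reads
$$
\sum_{i\leq3}\big(\theta_i-\tfrac12\big)+\theta_4+z<\tfrac12 .
$$
In either case $z=0$, $\theta_i=\frac12$ for $i<n$, and $\theta_n=1/N$. By Lemma \ref{area}(3), $\eta\cong\eta_Y$.
\end{proof}

\begin{corollary}\label{uniformizing}
If $n=4$, then $\rho_D$ is of type $\infty$. If $n=5$, then $\rho_D$ is of type $2$. In both cases $\rho_D^\flat$ is the uniformizing representation of $Y_D$.
\end{corollary}

\begin{proof}
The type is given by Lemma \ref{euler} with $z=0$. As $\rho_D$ is a CVHS, so is $\rho_D^\flat$. The element $T_1T_2$ is hyperbolic, so $a_{12}^2\notin[0,4]$ by \eqref{traces}. Hence
$$
\tr\rho_D^\flat(\gamma_1\gamma_2)=a_{12}^2-1\notin[-1,3],
$$
and $\rho_D^\flat$ is not unitary. Apply Proposition \ref{dichotomy}.
\end{proof}

We recall Takeuchi's criterion \cite{Ta75}. A Fuchsian group $\Delta$ of finite coarea is arithmetic if and only if the numbers $(\tr\delta)^2$, $\delta\in\Delta$, are algebraic integers, and every non-identity embedding of the field they generate maps them to a bounded set. This field is then the center of the quaternion algebra of $\Delta$. The trace of $\delta$ in $\SO_3$ is $(\tr\delta)^2-1$, and an irreducible representation with bounded traces is unitary. So the criterion takes the following form.
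\begin{itemize}
\item[(T)] $Y$ is a Shimura curve if and only if the traces of $\eta_Y$ are algebraic integers and, for each $\sigma\in\Aut(\C)$, the conjugate $\eta_Y^\sigma$ is unitary or isomorphic to $\eta_Y$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{types}]
Put $\eta=\rho^\flat$. Combining Lemma \ref{motivic} with Propositions \ref{bijection} and \ref{dichotomy}, we find that $\rho$ is motivic if and only if
\begin{itemize}
\item[$(*)$] the traces of $\eta$ are algebraic integers, and each $\eta^\sigma$ is unitary or isomorphic to $\eta_Y$.
\end{itemize}
Both (a) and (b) imply $(*)$, the latter by (T).

Assume $(*)$. If some $\eta^\sigma$ is isomorphic to $\eta_Y$, then (T) gives (b). Otherwise every $\eta^\sigma$ is unitary. The traces are then integers of a fixed number field with bounded conjugates, so they are finite in number. By Burnside's theorem the image spans $M_3(\C)$, so each of its elements is determined by nine traces. Hence the image is finite. The irreducible finite subgroups of $\SO_3(\C)$ are the tetrahedral, octahedral and icosahedral groups, and the first is not generated by involutions. This gives (a).

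The last assertion of the theorem is the surjectivity in Proposition \ref{bijection}.
\end{proof}

\begin{remark}\label{otherN}
Let $N=5$ or $7\leq N<\infty$, and let $n=4$. The proof of Proposition \ref{bijection} still produces a $\rho$ of type $N$ with $\rho^\flat=\eta_Y$. For $D=\{0,\pm1,\infty\}$ the orbifold $Y_{D,N}$ covers the triangle orbifold $(2,4,2N)$. For $D=\mu_3\cup\{\infty\}$ it covers $(2,3,3N)$. By \cite{Ta77}, at least one of these two triangle groups is non-arithmetic.

On the other hand, a triangle group has integral traces, and each of its Galois conjugates is unitary or has a period map \cite{CW}. So $\rho$ is motivic for both sets $D$, by Proposition \ref{convolution} and Lemma \ref{motivic}. Thus Theorem \ref{types} fails for these $N$.
\end{remark}

\section{Simple closed geodesics and Salem numbers}

Let $n\geq4$ be arbitrary. Write $\rho=\rho_D$ and $T_i=\rho(\gamma_i)$. A closed geodesic $\gamma$ of length $\ell$ has $|\tr\rho(\gamma)|=2\cosh(\ell/2)$. So condition (iv) of Theorem \ref{main} says that, for every simple closed geodesic $\gamma$, the trace $\tr\rho(\gamma)$ is an algebraic integer whose other conjugates lie in $(-2,2)$.

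For $i_1<\dots<i_k<n$ and $2\leq k\leq n-2$, the loop $\gamma_{i_1}\cdots\gamma_{i_k}$ is homotopic to a simple closed geodesic. Conversely, every simple closed geodesic is $\gamma_1\cdots\gamma_k$ for a suitable numbering of the finite punctures and a suitable system of standard loops. The fixed lines of the $T_i$ are distinct, so all the $a_{ij}$ are nonzero.

\begin{lemma}\label{twist}
Assume {\rm(iv)}, and let $\sigma\in\Aut(\C)$. Then either $\sigma$ is the identity on $F$, or $\sigma(\tr\rho(\gamma))\in(-2,2)$ for every simple closed geodesic $\gamma$.
\end{lemma}

\begin{proof}
Suppose that the second alternative fails for $\gamma$. Then $\sigma$ fixes $\tr\rho(\gamma)$. So $\sigma(\mu)=\mu^\epsilon$ with $\epsilon=\pm1$, where $\mu$ is an eigenvalue of $\rho(\gamma)$.

Let $\delta$ be a simple closed geodesic crossing $\gamma$, and let $\delta_k$ be its image under the $k$-th power of the Dehn twist along $\gamma$. The curve $\gamma$ splits $\pi_1(U)$ as an amalgam. The twist is the identity on one factor and conjugation by $\gamma$ on the other. Diagonalizing $\rho(\gamma)$, we obtain a Laurent polynomial $P$ with
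$$
\tr\rho(\delta_k)=P(\mu^k)\qquad(k\in\Z).
$$
The curves $\delta_k$ are pairwise distinct, so their lengths are unbounded and $P$ is not constant. Hence $\sigma(\tr\rho(\delta_k))=P^\sigma(\mu^{\epsilon k})$ is unbounded. By (iv) it equals $P(\mu^k)$ for infinitely many $k$. Therefore $P^\sigma(y^\epsilon)=P(y)$ identically. Taking $y=1$ shows that $\sigma$ fixes $\tr\rho(\delta)$.

Any two simple closed geodesics are both crossed by a third, so $\sigma$ fixes the traces of all of them. By \eqref{traces} it fixes every $a_{ij}^2$ and every $a_{ij}a_{jk}a_{ik}$. (For $n=4$ the triple product $T_1T_2T_3$ is peripheral, and its trace is $2$.) Up to sign, every nonzero cyclic product of $A$ is a Laurent monomial in these numbers. By Lemma \ref{linear}(1), $\sigma$ is the identity on $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{salem}]
(1) Let $z$ be the number of critical points of the period map of $\rho^\sigma$, so that $e_\sigma=n-2-z>0$. The trace of $\rho(\gamma_n)$ is $(-1)^n2$, and $\sigma$ fixes it. By Lemma \ref{euler}, $z$ is even. If $z=0$, then $\rho^\sigma$ is projectively the uniformizing representation. As its first $n-1$ local monodromies are unipotent, $\rho^\sigma\cong\rho$, and $\sigma=\mathrm{id}$. So $z\geq2$ for $\sigma\neq\mathrm{id}$.

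(2) Assume that $\rho$ is motivic with $e_\sigma=1$ for all $\sigma\neq\mathrm{id}$. Let $\gamma=\gamma_1\cdots\gamma_k$ be a simple closed geodesic. Take the lifts $\tilde T_i$ attached to the period map of $\rho^\sigma$, and put
$$
g=\tilde T_1\cdots\tilde T_k,\qquad g'=\tilde T_{k+1}\cdots\tilde T_n .
$$
Each product has at least two factors with different fixed points. So $g(s)>s$ and $g'(s)>s$ for all $s$, by \eqref{displacement}. Since $gg'=\zeta$ by Lemma \ref{euler}, we get $s<g(s)<s+1$. Thus $\rho^\sigma(\gamma)$ has no fixed point on $\partial\HH$, and its trace lies in $(-2,2)$. The traces of $\rho$ are algebraic integers, so (iv) holds.

Conversely, assume (iv). By \eqref{traces} the $a_{ij}$ are algebraic integers, and hence so are all traces of $\rho$. Let $\sigma\in\Aut(\C)$. If $\sigma$ is the identity on $F$, then $\rho^\sigma\cong\rho$ is a CVHS. Otherwise Lemma \ref{twist} gives $\sigma(a_{ij})^2\in(0,4)$, so the matrix $G^\sigma$ is real. By Lemmas \ref{minors} and \ref{twist}, its leading principal minors of size at most $n-2$ are positive. The last one is
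$$
\det G^\sigma=2^{n-3}\big(2+(-1)^n2\big)\geq0 .
$$
So $G^\sigma$ is positive semidefinite, of rank at least $n-2\geq2$, and $(\rho^\sigma)^\sharp$ is unitary. By Proposition \ref{convolution}, $\rho^\sigma$ is a CVHS. By Lemma \ref{motivic}, $\rho$ is motivic.

It remains to compute $e_\sigma$ for $\sigma\neq\mathrm{id}$. Put $g_k=\tilde T_1\cdots\tilde T_k$. We claim that
$$
0\leq g_k(s)-s<1\qquad(s\in\R,\ 1\leq k\leq n-2).
$$
For $k=1$ this is \eqref{displacement}. If it holds for $k-1$, then it holds for $k$ at a fixed point of $\tilde T_k$. Since $g_k$ is elliptic, $g_k(s)-s$ is never an integer, and the claim follows by continuity. At a fixed point $s$ of $\tilde T_n$ we now have
$$
s+e_\sigma=g_{n-2}\tilde T_{n-1}(s)<s+2 .
$$
Therefore $e_\sigma=1$.

(3) For $n=6$ take $D=\mu_5\cup\{\infty\}$, and for $n\geq7$ take a M\"obius image of $\mu_n$. Then $U$ covers the triangle orbifold $(5,\infty,\infty)$ or $(n,n,\infty)$. So $\rho$ is motivic, by \cite{CW} and Lemma \ref{motivic}. By (1) and (2), condition (iv) forces $F=\Q$ when $n$ is even. This excludes $n=6$, because $(5,\infty,\infty)$ is not arithmetic \cite{Ta77}.

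For $n\geq7$, the surface $U$ is the double of a regular ideal $n$-gon. Let $p_0,p_1,p_2,p_3$ be consecutive vertices in the disc model. The geodesic around $p_1$ and $p_2$ is the double of the common perpendicular of the sides $p_0p_1$ and $p_2p_3$. Its length $\ell$ therefore satisfies
$$
\cosh^2(\ell/4)=\frac{|p_0-p_2|\,|p_1-p_3|}{|p_0-p_1|\,|p_2-p_3|}=4\cos^2(\pi/n),
$$
that is, $2\cosh(\ell/2)=6+8\cos(2\pi/n)$. For even $n\geq8$ this number is irrational, so $F\neq\Q$. For odd $n\geq7$ it has the different conjugate $6+8\cos(4\pi/n)>2$. In both cases (iv) fails.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Conditions (i) and (ii) are equivalent by Lemma \ref{motivic}.

By Corollary \ref{uniformizing}, $\rho_D^\flat$ is the uniformizing representation of $Y_D$, and in particular it has infinite image. So Theorem \ref{types} shows that (i) and (iii) are equivalent. By Proposition \ref{bijection}, $F$ is the trace field of $\rho_D^\flat$, which is the center of the quaternion algebra of $Y_D$.

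Condition (iv) implies (i) by Theorem \ref{salem}(2). Assume (i). If $n=5$, then Theorem \ref{salem}(1) gives $e_\sigma=1$ for all $\sigma\neq\mathrm{id}$. If $n=4$, it shows that there is no such $\sigma$, that is, $F=\Q$. In both cases (iv) follows from Theorem \ref{salem}(2).

Finally let $n=4$. Under (ii) we have a family of elliptic curves over $U$ whose four local monodromies are unipotent and nontrivial. Its minimal model is semistable with four singular fibers, so $D$ comes from \eqref{list} by \cite{Be}. Conversely, each of Beauville's families gives a motivic representation of type $\infty$. Case (a) of Theorem \ref{types} is impossible for this type, so $Y_D$ is a Shimura curve.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
There are only finitely many conjugacy classes of arithmetic Fuchsian groups of a given signature \cite[Theorem 2.1]{Ta83}. This gives the first assertion.

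The group $\Delta$ of $Y_D$ has coarea $\pi$ and abelianization $(\Z/2)^4$. So the subgroup $\Delta^{(2)}$ generated by squares has coarea $16\pi$. It lies in the projectivized norm one group of a maximal order of the quaternion algebra. By \cite[Theorem 11.1.1]{MRe}, the latter group has coarea
$$
\frac{8\pi\disc(F)^{3/2}\zeta_F(2)}{(4\pi^2)^d}\prod_{\mathfrak p}(\mathrm N\mathfrak p-1),
$$
where $\mathfrak p$ runs over the ramified primes. Hence $\disc(F)^{3/2}<2(4\pi^2)^d$. If $d\geq9$, this gives $\disc(F)^{1/d}<12.3$. But every totally real field of degree at least $9$ has root discriminant greater than $12.8$ \cite{Vo}.
\end{proof}

\begin{remark}
We do not claim that the bound $d\leq8$ is attained. The group $\Delta$ contains a genus two surface group of index four. So its quaternion algebra is among those determined by Maclachlan and Rosenberger \cite{MRo}. For $N=4,6,\infty$, the orbifold $Y_{D,N}$ has a double cover of signature $(1;N/2)$, and the arithmetic groups of these signatures are listed in \cite{Ta83}.
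\end{remark}

\begin{example}
For $D=\mu_5$ the orbifold $Y_D$ is the double of the regular right-angled pentagon. It covers the arithmetic triangle orbifold $(2,4,5)$, so $\rho_D$ is motivic with $F=\Q(\sqrt5)$. The geodesic around two adjacent punctures has $2\cosh(\ell/2)=4+2\sqrt5$. The conjugate $4-2\sqrt5$ lies in $(-2,2)$, as (iv) requires.
\end{example}

\begin{example}\label{cubic}
Let $\varphi(y)=\big((9y^3+9y-2)/4\big)^3$. Then
$$
\varphi(y)-1=\tfrac9{64}\,(3y^2+1)^2\,(3y^2+4)(3y^3+3y-2).
$$
Let $D$ be the set of roots of $(3y^2+4)(3y^3+3y-2)$. The map $\varphi$ has three triple points over $0$ and is totally ramified over $\infty$. Over $1$ it has two double points and the five simple points of $D$. So it is an orbifold covering of degree $9$ from $Y_D$ to the triangle orbifold $(2,3,9)$. This triangle group is arithmetic, with invariant trace field $\Q(\cos(2\pi/9))$ \cite{Ta77}. By Theorem \ref{main}, the uniformizing local system of $\P^1-D$ comes from a family of abelian threefolds with real multiplication by $\Z[2\cos(2\pi/9)]$.
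\end{example}

\end{document}
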